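# Exact rates for the disappearance of cavities in perforated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare an elliptic system in a perforated domain, with a nonlinear Robin condition on the cavities, to the same system without cavities. We determine the $L^2\to L^2$ and $L^2\to H^1$ errors up to constant factors for each individual perforation. The main geometric hypothesis is an extension property, and the Robin coefficient may be arbitrarily large. This gives a necessary and sufficient condition for the cavities to disappear. In the setting of Borisov's theorem we show that his $L^2$ estimate is not sharp, and we find the sharp one. We also prove that his $H^1$ estimate is sharp in the remaining dimension four.

## 1. The problem and previous results

Let $d\ge2$, and let $\Omega$ be $\mathbb R^d$ or a domain with uniformly $C^2$ boundary. On $\mathbb C^n$-valued functions consider
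$$L=-\sum_{i,j=1}^d\partial_iA_{ij}\partial_j+\sum_{j=1}^dA_j\partial_j+A_0-\lambda .$$
The coefficients are complex matrices with $A_{ij}\in W^{1,\infty}$, $A_j,A_0\in L^\infty$ and $\operatorname{Re}\sum A_{ij}\xi_j\cdot\bar\xi_i\ge c\sum|\xi_i|^2$. Let $h_X$ be the sesquilinear form of $L$, integrated over a set $X\subset\Omega$. We fix $\operatorname{Re}\lambda$ so negative that
$$\operatorname{Re}h_X(v,v)\ge c_0\|v\|_{H^1(X)}^2\quad\text{for all }X,\qquad c_0>0.$$
As in [B1], **all statements about $L^2$ errors also assume $A_1,\dots,A_d\in W^{1,\infty}$.**

By standard regularity theory, $L:H^2\cap H^1_0(\Omega)\to L^2(\Omega)$ is an isomorphism, and so is $L^*$ under the extra assumption. Functions in $H^2(\Omega)$ extend boundedly to $H^2(\mathbb R^d)$.

The perforation $\theta\subset\Omega$ is the closure in $\mathbb R^d$ of a nonempty open set with locally Lipschitz boundary $S$. Put $D=\Omega\setminus\theta$ and $V=H_0^1(\Omega)|_D$. For $f\in L^2(\Omega)$ let $u_0=L^{-1}f$, and let $u\in V$ solve the Robin problem
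$$h_D(u,\varphi)+\int_Sa(x,u)\cdot\bar\varphi\,dS=(f,\varphi)_D\qquad(\varphi\in V).\tag{1.1}$$
The errors to be estimated are
$$E_j=\sup_{f\ne0}\frac{\|u-u_0\|_{H^j(D)}}{\|f\|},\qquad j=0,1,$$
where $H^0=L^2$ and $\|f\|=\|f\|_{L^2(\Omega)}$. We write $E^\circ$ for the supremum defining $E_0$, restricted to those $f$ that vanish on $\theta$.

### Previous results

Borisov [B1] considers uniformly regular cavities of size about $\varepsilon\eta$, at mutual distances at least of order $\varepsilon$, with $\eta\to0$. Put
$$\varkappa=\begin{cases}|\ln\eta|,&d=2,\\1,&d\ge3,\end{cases}\qquad
\kappa=\begin{cases}0,&d=2,3,\\|\ln\eta|^{1/2},&d=4,\\1,&d\ge5.\end{cases}$$
He assumes that $a(x,0)=0$, that $a(x,\cdot)$ is $\mu$-Lipschitz, and that
$$(\varepsilon\eta\varkappa+\varepsilon^{-1}\eta^{d-1})\mu\to0.\tag{1.2}$$
With $\mathcal B=(\varepsilon^2\eta^2\kappa+\eta^{d/2}\varkappa^{1/2}+\varepsilon^{-1}\eta^{d-1})\mu$, he proves
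$$E_1\lesssim\mathcal B+\varepsilon\eta\varkappa^{1/2}+\eta^{d/2},\tag{1.3}$$
$$\|u-u_0\|_{L^2(D)}\lesssim(\mathcal B+\varepsilon^2\eta^2\varkappa+\eta^d)\|f\|+(\varepsilon\eta\varkappa^{1/2}+\eta^{d/2})\|f\|_{L^2(\theta)}.\tag{1.4}$$
He shows by examples that (1.3) is sharp for $d\ne4$. The case $d=4$ and the sharpness of (1.4) are left open.

For scalar equations with Dirichlet or Robin cavities, [B2, Theorem 2.2] gives
$$E_0+E_1^2\lesssim Y+\varepsilon^2+\varepsilon\eta\qquad\text{if }\ Y:=\varepsilon^{-2}\eta^{d-2}\varkappa^{-1}\to0.\tag{1.5}$$
Sharpness in $L^2$ is again left open.

For the Laplacian, Khrabustovskyi and Plum [KP] proved upper bounds for periodic Robin balls. Anné and Post [AP] proved upper bounds for general Dirichlet or Neumann obstacles under non-concentration and extension hypotheses. The introduction of [KT] gives a recent account of the subject.

## 2. New results

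We make two assumptions.

**(H1)** Every $v\in V$ has an extension in $H^1_0(\Omega)$ of norm at most $M\|v\|_{H^1(D)}$.

**(H2)** The function $a$ is Carathéodory, $|a(x,\xi)|\le\mu(x)|\xi|$, and
$$\operatorname{Re}\int_S\big(a(x,v)-a(x,w)\big)\cdot\overline{(v-w)}\,dS\ge-\frac{c_0}2\|v-w\|^2_{H^1(D)}\qquad(v,w\in V).$$
The measure $m=\mu\,dS$ satisfies $m(B(x,t))\le C_mt^{d-1}$ for $t\le1$, with some finite $C_m$.

The inequality in (H2) holds for every monotone $a$, however large. The cavities need not be separated or of comparable sizes, and $\theta$ may be connected. Section 6 shows that the hypotheses of [B1] imply (H1) and (H2).

The constants in $\lesssim$ and $\asymp$ depend only on $\Omega,L,M$ and, in lower bounds, on the numbers $\gamma,\delta$ introduced below. In particular they do not depend on $\mu$ or $C_m$.

Let $\Lambda=1-\Delta$ on $\mathbb R^d$ and $\|U\|_s=\|\Lambda^{s/2}U\|_{L^2(\mathbb R^d)}$. For a nonnegative measure or function $\sigma$, define the trace constant
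$$T_s(\sigma)=\sup\Big\{\int|U|^2d\sigma:\ U\in C_c^\infty(\mathbb R^d),\ \|U\|_s=1\Big\}.$$
Let $z$, $0\le z\le1$, be the bounded solution of the scalar linear equation
$$\Lambda z=(1-z)m\quad\text{in }\mathbb R^d.$$
Put $\nu=(1-z)m$ and
$$\alpha=T_2(\nu),\qquad\beta=T_2(z\nu)^{1/2},\qquad\tau_s=T_s(1_\theta)^{1/2}\quad(s=1,2).$$
These four numbers depend only on $\theta$ and $\mu$.

Finally, let $\rho$ be the least $t>0$ such that $\theta$ fills at most half of every axis-parallel cube of side $t$. It measures the thickness of the cavities.

**Theorem 1.** Assume (H1) and (H2).

**(a)** Problem (1.1) is uniquely solvable, and
$$E_1\lesssim\beta+\tau_1,\qquad
\|u-u_0\|_{L^2(D)}\lesssim(\alpha+\tau_1^2)\|f\|+\tau_2\|f\|_{L^2(\theta)}.\tag{2.1}$$

**(b)** For each $\delta\in(0,1]$ there is $\rho_0=\rho_0(\Omega,L,\delta)>0$ with the following property. Suppose that, for some $\gamma\in(0,1]$,
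$$\operatorname{Re}a(x,\xi)\cdot\bar\xi\ge\gamma\mu(x)|\xi|^2,\qquad\operatorname{dist}(\theta,\partial\Omega)\ge\delta,\qquad\rho\le\rho_0.\tag{2.2}$$
Then
$$\boxed{E_1\asymp\beta+\tau_1,\qquad E_0\asymp\alpha+\tau_2.}$$

**(c)** Suppose that (2.2) holds and that the forms $h_X$ are Hermitian. Let $E^\circ_{\rm N}$ be the value of $E^\circ$ for the same perforation with $a=0$. Then
$$E^\circ_{\rm N}\asymp\tau_1^2,\qquad\max(E^\circ,E^\circ_{\rm N})\asymp\alpha+\tau_1^2.$$

Part (b) holds for every admissible system, nonlinearity and perforation. The distance condition is void when $\Omega=\mathbb R^d$. Part (c) shows that (2.1) remains optimal, in the class $|a|\le\mu|\xi|$, for data vanishing in the cavities. We do not claim a two-sided formula for $E^\circ$ for each individual $a$.

**Corollary 2.** Put $[\sigma]=\sup_x\sigma(B(x,1))$. For a family of problems satisfying (H1), (H2) and (2.2) with fixed $\Omega,L,M,\gamma,\delta$,
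$$E_1\to0\iff E_0\to0\iff[\nu]+[1_\theta]\to0.$$
If $d\le3$, then $E_0\asymp[\nu]+[1_\theta]^{1/2}$.

We next evaluate the rates for separated cavities. Let $0<4r\le\varepsilon\le1$, let $\mu$ be constant, and assume:

**(S)** We have $\theta=\bigcup_k\omega_k$, where $\omega_k\subset\overline{B(x_k,r)}$ and $|x_k-x_l|\ge\varepsilon$ for $k\ne l$. Each $\omega_k$ contains a ball of radius $r/M$. The area of $\partial\omega_k\cap B(x,t)$ is at most $Mt^{d-1}$ for all $x$ and $t$.

Call the perforation *dense* if each $x_k$ has at least $\varepsilon^{-d}/M$ centres within distance $1$. For small $\varepsilon$ and suitable $M$, the points of $\varepsilon\mathbb Z^d$ in a fixed ball give an example. Put
$$p_s(r)=\begin{cases}1,&d<2s,\\ \ln(1/r),&d=2s,\\ r^{2s-d},&d>2s,\end{cases}\qquad
\Gamma_s=\varepsilon^{-d}+p_s(r),\qquad q=\min\{\mu r^{d-1},\Gamma_1^{-1}\}.$$

**Theorem 3.** Assume (H1), (H2) and (S). For every $\mu\ge0$,
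$$E_1\lesssim q(\Gamma_1\Gamma_2)^{1/2}+(r^d\Gamma_1)^{1/2},\tag{2.3}$$
$$\|u-u_0\|_{L^2(D)}\lesssim(q\Gamma_2+r^d\Gamma_1)\|f\|+(r^d\Gamma_2)^{1/2}\|f\|_{L^2(\theta)}.\tag{2.4}$$
For every dense perforation,
$$\tau_s^2\asymp r^d\Gamma_s,\qquad\alpha\gtrsim q\Gamma_2,\qquad\beta^2\gtrsim q^2\Gamma_1\Gamma_2.$$
If (2.2) also holds, then (2.3) is therefore two-sided and $E_0\asymp q\Gamma_2+(r^d\Gamma_2)^{1/2}$.

**Corollary 4.** Take the geometry of [B1], with $\varepsilon$ small.

**(i)** Under the hypotheses of [B1], estimate (1.4) improves to
$$\begin{aligned}\|u-u_0\|_{L^2(D)}\lesssim{}&\big((\varepsilon^3\eta^3\kappa^2+\varepsilon^{-1}\eta^{d-1})\mu+\varepsilon^2\eta^2\varkappa+\eta^d\big)\|f\|\\&+(\varepsilon^2\eta^2\kappa+\eta^{d/2})\|f\|_{L^2(\theta)}.\end{aligned}$$
This estimate and (1.3) are order sharp in every dimension, including $d=4$.

**(ii)** Assume (H2) in place of (1.2). Then, uniformly in $\mu$,
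$$E_0+E_1^2\lesssim Y+\varepsilon^2\eta^2\kappa^2 .$$
This bound is order sharp for $Y\le1$. It remains valid if any of the cavities carry the Dirichlet condition, and so it improves (1.5) for this geometry.

For example, let $d=3$, $\eta=\varepsilon^k$ with $k>2$, and $a(x,\xi)=\eta^{-1}\xi$. Estimate (1.4) gives $E_0\lesssim\varepsilon^{k/2}$. The true order for dense perforations is $\varepsilon^{k-1}$.

**Sources of ideas.** Using $1-z$ as a corrector follows the test-function method of Dal Maso and Garroni [DG]. The $L^2$ upper bound uses Aubin–Nitsche duality, as does [B1]. The constant $\tau_1$ corresponds to the non-concentration constant of [AP]. Equilibrium measures enter resolvent estimates in [BD], and multiplier norms characterize resolvent convergence for perturbed coefficients in [B3]. Lemma 5 is related to the trace inequalities of Maz'ya and Verbitsky [MV]; we prove it directly.

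## 3. The potential $z$

Let $G_s$ be the kernel of $\Lambda^{-s}$, and let $G=G_1$. The Bessel kernel $G_s$ is positive, radially decreasing and of integral $1$. It satisfies $G_s(x)\asymp p_s(|x|)$ for $|x|\le\frac12$. We have
$$T_s(\sigma)\le\sup G_s*\sigma.\tag{3.1}$$
Indeed, for a bounded function $\sigma$ one has $T_s(\sigma)=\|\sigma^{1/2}\Lambda^{-s}\sigma^{1/2}\|$, and the Schur test applies. The general case follows by mollification.

The growth condition on $m$ makes $G*\sigma$ bounded, continuous and locally $H^1$ whenever $0\le\sigma\le m$. In particular $T_1(m)<\infty$. Integrals of Sobolev functions against such measures are understood through traces on $S$.

We use the following comparison principle. If $y\in L^\infty\cap H^1_{\rm loc}$ is real and $(\Lambda+\sigma)y\le0$ with $0\le\sigma\le m$, then $y\le0$. To prove it, test with $y_+\zeta^2$ to get $\int y_+^2\zeta^2\le\int y_+^2|\nabla\zeta|^2$. Then take $\zeta=(e^{-|x|/2}-t)_+$ and let $t\downarrow0$.

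It follows that $z$ is unique. It also increases with $m$: if $z'$ corresponds to $m'\le m$, then
$$(\Lambda+m)(z'-z)=(1-z')(m'-m)\le0.$$
For compactly supported $m$, existence and the bounds $0\le z\le1$ follow from the Lax–Milgram lemma and the weak maximum principle. In general, restrict $m$ to increasing balls and pass to the monotone limit. In all cases $z=G*\nu$, so (3.1) gives
$$T_1(\nu)\le1,\qquad\beta^2\le\alpha\le1.\tag{3.2}$$

We shall also need
$$\tau_1^2\le4\tau_2.\tag{3.3}$$
Split $g=g'+g''$ into the frequencies with $1+|\xi|^2\le1/\tau_2$ and the rest. Then $\|g\|_{L^2(\theta)}\le\tau_2\|g'\|_2+\|g''\|_0\le2\tau_2^{1/2}\|g\|_1$, which is (3.3).

**Lemma 5.** For every nonnegative measure $\sigma$, $\ T_1(G*\sigma)\le C_dT_2(\sigma)$.

*Proof.* Let $T=T_2(\sigma)$, let $P_t$ be the heat kernel, and put $\sigma_t=P_t*\sigma$. Since $\sigma_t$ is an average of translates of $\sigma$, we have $T_2(\sigma_t)\le T$. Testing $\sigma$ with translates of $P_t^{1/2}$ gives the pointwise bound $\sigma_t\le CT(1+t^{-1})^2$.

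Apply the first bound to the frequencies $|\xi|^2\le1/t$ of $g$, and the second to the remaining ones. This gives
$$\int|g|^2\sigma_t\,dx\le CT\int\big(1+\min(|\xi|^4,t^{-2})\big)|\hat g(\xi)|^2d\xi.$$
Multiply by $e^{-t}$ and integrate in $t$. The lemma follows because $G*\sigma=\int_0^\infty e^{-t}\sigma_t\,dt$ and $\int_0^\infty\min(|\xi|^4,t^{-2})\,dt=2|\xi|^2$. ∎

**Lemma 6.** Multiplication by $z$ is bounded on $H^1(\mathbb R^d)$ and preserves $H_0^1(\Omega)$. For $U\in H^2(\mathbb R^d)$ and $g\in H^1(\mathbb R^d)$,
$$\|zU\|_1\lesssim\beta\|U\|_2,\qquad\int|U||g|\,d\nu\lesssim\beta\|U\|_2\|g\|_1.$$

*Proof.* For $U\in C_c^\infty$, test $\Lambda z=\nu$ with $z|U|^2$. The result is
$$\|zU\|_1^2=\|z\nabla U\|_0^2+\int|U|^2z\,d\nu.\tag{3.4}$$
Together with (3.2) and density, this proves the first sentence.

Next, $\Lambda(z^2)=2z\nu-z^2-2|\nabla z|^2\le2z\nu$. By comparison, $z^2\le2G*(z\nu)$. Lemma 5 therefore gives
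$$\|zg\|_0\lesssim\beta\|g\|_1.\tag{3.5}$$
Inserting this into (3.4), with $g=\nabla U$, proves the bound for $\|zU\|_1$.

For real scalar $W,g\in C_c^\infty$, integration by parts gives
$$\int Wg\,d\nu=\int\big(\nabla(zW)\cdot\nabla g-2z\nabla W\cdot\nabla g+zg\,\Lambda W\big)dx.$$
By the bounds just proved, the right side is $O(\beta\|W\|_2\|g\|_1)$. This estimate extends by density to $W\in H^2$ and $g\in H^1$. Apply it with $|g|$ in place of $g$ and with $W=G*|\Lambda U|$, which satisfies $W\ge|U|$ and $\|W\|_2=\|U\|_2$. ∎

## 4. Proof of Theorem 1(a)

By (H1), $V$ is a Hilbert space. By (H2) and $T_1(m)<\infty$, the left side of (1.1) defines a continuous, strongly monotone operator on $V$. The Browder–Minty theorem gives unique solvability.

The hypotheses are invariant under replacing $a(x,\xi)$ by $t^{-1}a(x,t\xi)$ with $t>0$. We may therefore assume $\|f\|=1$. Extend $u_0$ so that $\|u_0\|_2\lesssim1$. Extend $v=u-u_0\in V$ by (H1), and by zero outside $\Omega$. Subtracting the equations for $u$ and $u_0$ gives, for $\varphi\in H_0^1(\Omega)$,
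$$h_D(v,\varphi)+\int_Sa(x,u)\cdot\bar\varphi\,dS=\ell(\varphi):=h_\theta(u_0,\varphi)-(f,\varphi)_\theta.\tag{4.1}$$
By the definition of $\tau_1$ and $\tau_2$,
$$|\ell(\varphi)|\lesssim\tau_1\|\varphi\|_1,\qquad|\ell(w)|\lesssim\big(\tau_1^2+\tau_2\|f\|_{L^2(\theta)}\big)\|w\|_2\quad(w\in H^2).\tag{4.2}$$

**The $H^1$ bound.** Let $y=u-(1-z)u_0=v+zu_0$ on $D$, extended by (H1). Taking $\varphi=y$ in (4.1), we get
$$\begin{aligned}&h_D(y,y)+\int_S\big(a(x,u)-a(x,(1-z)u_0)\big)\cdot\bar y\,dS\\&\qquad=h_D(zu_0,y)-\int_Sa(x,(1-z)u_0)\cdot\bar y\,dS+\ell(y).\end{aligned}$$
The real part of the left side is at least $\frac{c_0}2\|y\|^2_{H^1(D)}$. The boundary integral on the right has modulus at most $\int|u_0||y|\,d\nu$. By Lemma 6 and (4.2), the right side is $O((\beta+\tau_1)\|y\|_1)$. Hence $\|y\|_1\lesssim\beta+\tau_1$. Since $\|zu_0\|_1\lesssim\beta$, we obtain
$$\|v\|_1\lesssim\beta+\tau_1.\tag{4.3}$$

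**The $L^2$ bound.** Let $w\in H^2\cap H_0^1(\Omega)$ solve $L^*w=1_Dv$, extended so that $\|w\|_2\lesssim\|v\|_{L^2(D)}$. Then $\|v\|_{L^2(D)}^2=h_\Omega(v,w)$. Using (4.1) with $\varphi=(1-z)w$ gives
$$\|v\|_{L^2(D)}^2=h_\theta(v,w)+h_D(v,zw)-\ell(zw)+\ell(w)-\int_S(1-z)\,a(x,u)\cdot\bar w\,dS.$$
The first three terms are $O((\beta+\tau_1)^2\|w\|_2)$ by (4.2), (4.3) and Lemma 6. The fourth is bounded in (4.2). The last has modulus at most
$$\int|u_0||w|\,d\nu+\int|v||w|\,d\nu\lesssim\big(\alpha+\beta(\beta+\tau_1)\big)\|w\|_2.$$
Since $\beta^2\le\alpha$, this proves (2.1). ∎

## 5. Proof of Theorem 1(b), (c) and Corollary 2

Assume (2.2). Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ near $\theta$, is supported within distance $\delta/2$ of $\theta$, and has derivatives bounded in terms of $\delta$. Multiplying by $\chi$, we see that the suprema defining $\alpha,\beta,\tau_s$ may be restricted to functions in $H_0^1(\Omega)$ at the cost of a constant. Fix also a unit vector $e\in\mathbb C^n$.

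### 5.1. Consequences of the definition of $\rho$

There is a closed cube $Q_0$ of side $\rho/2$ such that $X=\theta\cap Q_0$ has measure greater than $|Q_0|/2$. Thus $|X|\asymp\rho^d$, and a bump function at scale $\rho$ shows that
$$\rho\lesssim\tau_1.\tag{5.1}$$

Tile $\mathbb R^d$ by cubes $Q$ of side $\rho$. For small $\rho_0$, the cubes meeting $\theta$ lie in $\Omega$ and satisfy $|Q\cap D|\ge|Q|/2$. For integers $0\le j<s\le2$,
$$\|w\|_{H^j(Q)}\lesssim\|w\|_{H^j(Q\cap D)}+\rho^{s-j}\|w\|_{H^s(Q)}.\tag{5.2}$$
For $j=0$, approximate $w$ by a polynomial of degree less than $s$, with $L^2$ error $O(\rho^s\|w\|_{H^s(Q)})$. The $L^2(Q)$ norm of an affine function is bounded by a constant times its norm on any subset of at least half the measure, and (5.2) follows. For $j=1$, apply the case $(j,s)=(0,1)$ to $w$ and $\nabla w$.

Summing over the cubes gives
$$\|w\|_{H^j(\Omega)}\lesssim\|w\|_{H^j(D)}+\rho^{s-j}\|w\|_{H^s(\Omega)}.\tag{5.3}$$

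Away from the sources, the error term can be made much smaller. Fix $x_0\in X$.

**Lemma 7.** There is a constant $K$ with the following property. Let $N\in\mathbb N$, $R=KN\rho\le\delta/3$, and $\mathcal A=\{R<|x-x_0|<2R\}$. If $w\in H^s(\Omega)$ and $Lw=0$ in $\Omega\setminus Q_0$, then for $0\le j<s\le2$
$$\|w\|_{H^j(\mathcal A)}\lesssim\|w\|_{H^j(D)}+2^{-N}\rho^{s-j}\|w\|_{H^s(\Omega)},$$
with a constant independent of $N$.

*Proof.* Take $K>4\sqrt d$ and put $b=K\rho/4$. Let $\mathcal A_t$ be the $t$-neighbourhood of $\mathcal A$. It lies in $\Omega\setminus Q_0$ for $t\le R/2$. For $t+2b\le R/2$, the standard interior estimate gives
$$\|w\|_{H^2(\mathcal A_{t+b})}\le Cb^{j-2}\|w\|_{H^j(\mathcal A_{t+2b})},\qquad j=0,1.$$
The cubes meeting $\mathcal A_t$ lie in $\mathcal A_{t+b}$. Summing (5.2) with $s=2$ over them yields
$$\|w\|_{H^j(\mathcal A_t)}\le C\|w\|_{H^j(D)}+C(\rho/b)^{2-j}\|w\|_{H^j(\mathcal A_{t+2b})}.$$
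Choose $K$ so that the last coefficient is at most $\frac12$. Since $2bN=R/2$, we may iterate $N$ times. Finally apply (5.3). ∎

**Lemma 8.** For each $U\in H^2\cap H_0^1(\Omega)$ there is $f$ vanishing on $\theta$ with
$$\|f\|\lesssim\|U\|_{H^2},\qquad\|U-L^{-1}f\|_{H^1}\lesssim\rho\|U\|_{H^2}.$$

*Proof.* Let $F=LU$. On each cube $Q$ meeting $\theta$ put $f=1_{Q\cap D}|Q\cap D|^{-1}\int_QF$. Elsewhere put $f=F$. Then $\|f\|\le\sqrt2\|F\|$, and $F-f$ has mean zero on each modified cube. Poincaré's inequality gives $\|F-f\|_{H^{-1}}\lesssim\rho\|F\|$, and coercivity finishes the proof. ∎

Below, $\psi$ is a cutoff that equals $1$ on $B(x_0,R)$, is supported in $B(x_0,2R)$, and satisfies $|\nabla^k\psi|\lesssim R^{-k}$. The one-dimensional Sobolev inequality gives
$$\|g\|_{L^2(B(x_0,2R))}\lesssim R^{1/2}\|g\|_1.\tag{5.4}$$

### 5.2. The bounds $\tau_{2-j}\lesssim E_j$

If $f$ vanishes on $D$, then $u=0$, and so $\|L^{-1}f\|_{H^j(D)}\le E_j\|f\|$.

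First take $f=1_Xe$ and $w=L^{-1}f$. Then $\|w\|_2\lesssim\rho^{d/2}$ and $|X|=h_\Omega(w,\psi e)$. The principal part of this form is an integral over $\mathcal A$. We estimate it directly if $j=1$, and after one integration by parts if $j=0$. We estimate the lower-order terms by (5.4). This gives
$$\rho^d\lesssim R^{d/2-2+j}\|w\|_{H^j(\mathcal A)}+R^{(d+1)/2}\rho^{d/2}.$$
Apply Lemma 7 with $s=2$ and divide by $\rho^d$:
$$1\le CN^{d/2}\big(\rho^{j-2}E_j+2^{-N}+(KN\rho)^{1/2}\big).\tag{5.5}$$
Fix $N$ large and then $\rho_0$ small, so that $KN\rho_0\le\delta/3$ and the last two terms contribute at most $\frac12$. We obtain $\rho^{2-j}\lesssim E_j$.

By (5.3), it follows that $\|L^{-1}f\|_{H^j(\Omega)}\lesssim E_j\|f\|$ for every $f$ vanishing on $D$. Given $U\in H^{2-j}\cap H^1_0(\Omega)$, take $f=1_\theta U$. Then
$$\|U\|_{L^2(\theta)}^2=h_\Omega(L^{-1}f,U)\lesssim\|L^{-1}f\|_{H^j}\|U\|_{H^{2-j}}\lesssim E_j\|U\|_{L^2(\theta)}\|U\|_{H^{2-j}}.$$
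For $j=0$ we used $h_\Omega(\cdot,U)=(\cdot,L^*U)$. Hence
$$\tau_2\lesssim E_0,\qquad\tau_1\lesssim E_1.\tag{5.6}$$

### 5.3. The bound $\alpha\lesssim E^\circ+\tau_1^2$

Let $f$ vanish on $\theta$, with $\|f\|=1$. Taking $\varphi=u_0+v$ in (4.1) gives
$$h_D(v,v)+\int_Sa(x,u)\cdot\bar u\,dS=\ell(u_0)+\ell(v)-(v,L^*u_0)_\Omega+h_\theta(v,u_0).$$
Since $\|v\|_{L^2(\Omega)}\le E^\circ+\tau_1\|v\|_1$, the right side is $O(E^\circ+\tau_1^2+\tau_1\|v\|_1)$. Taking real parts and using (2.2), we get
$$\|v\|_1^2+\int|u|^2dm\lesssim E^\circ+\tau_1^2.$$
Now $u_0=u-v$ on $S$, $\nu\le m$ and $T_1(\nu)\le1$. Hence $\int|u_0|^2d\nu\lesssim E^\circ+\tau_1^2$.

By Lemma 8 and $T_1(\nu)\le1$, every $U\in H^2\cap H_0^1(\Omega)$ therefore satisfies
$$\int|U|^2d\nu\lesssim(E^\circ+\tau_1^2+\rho^2)\|U\|_{H^2}^2.$$
With (5.1) this gives
$$\alpha\lesssim E^\circ+\tau_1^2.\tag{5.7}$$
We have $E^\circ\le E_0$ and $\tau_1^2\le4\tau_2\lesssim E_0$. Together with part (a), this proves $E_0\asymp\alpha+\tau_2$.

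### 5.4. The bound $\beta\lesssim E_1$

Let $\|U\|_2=1$ and $W=\chi\,(G*|\Lambda U|)$. Then $W\ge0$, $W\ge|U|$ on $S$, and $\|W\|_2\lesssim1$. Take $f=L(We)$, so that $u_0=We$ and $\|v\|_1\lesssim E_1$. Define
$$g=\big(zW-4\gamma^{-1}|v|\big)_+\in H_0^1(\Omega).$$
By Lemma 6, $\|g\|_1\lesssim\beta+E_1$.

At points of $S$ where $g>0$ we have $|v|<\gamma W/4$, and so $|u|\ge3W/4$. At these points
$$W\operatorname{Re}a(x,u)\cdot\bar e=\operatorname{Re}a(x,u)\cdot\overline{(u-v)}\ge\mu|u|(\gamma|u|-|v|)\ge\tfrac38\gamma\mu W^2.$$
Taking $\varphi=ge$ in (4.1) and using (5.6), we obtain
$$\int Wg\,dm\lesssim(E_1+\tau_1)\|g\|_1\lesssim E_1(\beta+E_1).$$
Since $zW\le g+4\gamma^{-1}|v|$, Lemma 6 now gives
$$\int|U|^2z\,d\nu\le\int Wg\,dm+\frac4\gamma\int W|v|\,d\nu\lesssim E_1(\beta+E_1).$$
Taking the supremum over $U$ yields $\beta^2\lesssim E_1(\beta+E_1)$, so $\beta\lesssim E_1$. With (5.6) and part (a), this completes the proof of (b). ∎

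### 5.5. Proof of (c)

By part (a) and (5.7), it suffices to show that $\tau_1^2\lesssim E^\circ_{\rm N}$.

Let $a=0$ and let $f$ vanish on $\theta$. Then (4.1) reads $h_D(v,\varphi)=h_\theta(u_0,\varphi)$. Use this with $\varphi=u_0$ and with $\varphi=v$. By symmetry of the forms,
$$(f,v)_D=h_D(u_0,v)+h_\theta(u_0,v)=h_\theta(u_0,u_0)+h_D(v,v).$$
Hence
$$\|L^{-1}f\|^2_{H^1(\theta)}\lesssim E^\circ_{\rm N}\|f\|^2\qquad\text{whenever }f|_\theta=0.\tag{5.8}$$

We first show that $\rho^2\lesssim E^\circ_{\rm N}$. Define $w\in H^1_0(\Omega)$ by
$$h_\Omega(\varphi,w)=\int_X\partial_1\varphi\cdot\bar e\,dx\qquad(\varphi\in H_0^1(\Omega)).$$
Then $\|w\|_1\lesssim\rho^{d/2}$ and $Lw=0$ outside $Q_0$. Taking $\varphi=L^{-1}(1_Dw)$ and using (5.8) gives $\|w\|_{L^2(D)}\lesssim\rho^{d/2}(E^\circ_{\rm N})^{1/2}$.

Next take $\varphi=(x-x_0)_1\psi e$. Here $|L\varphi|\lesssim1$ on $B(x_0,R)$ and $|L\varphi|\lesssim R^{-1}$ on $\mathcal A$. By (5.4),
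$$|X|=(L\varphi,w)\lesssim R^{d/2-1}\|w\|_{L^2(\mathcal A)}+R^{(d+1)/2}\rho^{d/2}.$$
Lemma 7 with $(j,s)=(0,1)$ now gives (5.5) with $\rho^{-1}(E^\circ_{\rm N})^{1/2}$ in place of $\rho^{j-2}E_j$. Choosing $N$ and $\rho_0$ as before, we get $\rho^2\lesssim E^\circ_{\rm N}$.

Lemma 8 applied to $\chi U$, together with (5.8), then yields $\|U\|^2_{H^1(\theta)}\lesssim E^\circ_{\rm N}\|U\|_2^2$ for all $U\in H^2(\mathbb R^d)$. Every $g\in H^1(\mathbb R^d)$ can be written as
$$g=U_0-\sum_{i=1}^d\partial_iU_i,\qquad U_0=G*g,\quad U_i=\partial_iU_0,$$
and $\|U_i\|_2\le\|g\|_1$ for $0\le i\le d$. Thus $\tau_1^2\lesssim E^\circ_{\rm N}$. ∎

### 5.6. Proof of Corollary 2

Theorem 1(b), (3.2) and (3.3) give $E_0\le E_1\lesssim E_0^{1/2}$.

Let $\sigma$ be $\nu$ or $1_\theta$, so that $T_1(\sigma)\le1$. Translates of a fixed bump function give $[\sigma]\lesssim T_2(\sigma)$. Sobolev embedding on unit cubes gives $T_s(\sigma)\lesssim[\sigma]$ for integers $s>d/2$. This proves the claim for $d\le3$.

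In general, split the frequencies at $1+|\xi|^2=t\ge1$. Use the bound for $T_d(\sigma)$ on the low part and $T_1(\sigma)\le1$ on the high part. This gives $T_2(\sigma)\lesssim t^d[\sigma]+t^{-1}$. Hence $T_2(\sigma)\to0$ if and only if $[\sigma]\to0$. ∎

## 6. Separated cavities

### Proof of Theorem 3

**Upper bounds.** The balls $B_k=B(x_k,2r)$ are disjoint. Let $B$ be their union. We claim that
$$G_s*1_B\lesssim r^d\Gamma_s,\qquad G*dS\lesssim r^{d-1}\Gamma_1.\tag{6.1}$$

Fix $x$. The number of centres within $2\varepsilon$ of $x$ is bounded. Each contributes $O(r^dp_s(r))$ to the first potential and, by the area bound in (S), $O(r^{d-1}p_1(r))$ to the second. For any other centre and $y\in B_k$, monotonicity of the kernel gives
$$G_s(x-y)\lesssim\varepsilon^{-d}\int_{B(x_k,\varepsilon/2)}G_s\big((x-y')/2\big)\,dy'.$$
The right sides sum over $k$ to $O(\varepsilon^{-d})$. This proves (6.1). By (3.1) and $z\le\min(1,G*m)$,
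$$\tau_s^2\le T_s(1_B)\lesssim r^d\Gamma_s,\qquad z\lesssim q\Gamma_1.\tag{6.2}$$

We have $\nu\le m$ and $1\ge z(x_k)\gtrsim p_1(r)\nu(\omega_k)$. Therefore
$$\nu(\omega_k)\lesssim q':=\min\{\mu r^{d-1},1/p_1(r)\}.$$
Let $U_k$ be the mean of $U$ over $B_k$. Choose cutoffs $\psi_k\in C_c^\infty(B_k)$ that equal $1$ on $\omega_k$ and satisfy $|\nabla\psi_k|\lesssim1/r$. By $T_1(\nu)\le1$ and Poincaré's inequality,
$$\begin{aligned}\int|U|^2d\nu&\le2\sum_k\nu(\omega_k)|U_k|^2+2\Big\|\sum_k\psi_k(U-U_k)\Big\|_1^2\\&\lesssim q'r^{-d}\int_B|U|^2+\int_B|\nabla U|^2.\end{aligned}$$
Thus $\alpha\lesssim q'\Gamma_2+r^d\Gamma_1$. We also have $\alpha\le1$, and $\min(q',1/\Gamma_2)\le2q$ because $\Gamma_1\le2\max(\Gamma_2,p_1(r))$. Hence
$$\alpha\lesssim q\Gamma_2+r^d\Gamma_1,\qquad\beta^2\le\alpha\sup z\lesssim q^2\Gamma_1\Gamma_2+r^d\Gamma_1.$$
Theorem 1(a) now gives (2.3) and (2.4).

**Lower bounds.** Let the perforation be dense. If a measure $\sigma$ satisfies $\sigma(\omega_k)\ge b$ for all $k$, then
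$$T_s(\sigma)\gtrsim b\Gamma_s,\qquad G*\sigma\gtrsim b\Gamma_1\ \text{ on }\theta.\tag{6.3}$$
The second bound follows by counting the cavity that contains the given point and its neighbours within unit distance.

For the first bound, a bump function of unit scale gives $T_s(\sigma)\gtrsim b\varepsilon^{-d}$. The function $U=|B_k|^{-1}G_s*1_{B_k}$ satisfies $U\asymp p_s(r)$ on $B_k$, and $\|U\|_s^2$ equals its mean over $B_k$. Testing with it gives $T_s(\sigma)\gtrsim bp_s(r)$. This proves (6.3).

Taking $\sigma=1_\theta$ gives $\tau_s^2\gtrsim r^d\Gamma_s$.

Next put $m'=cqr^{1-d}dS$. By (6.1), we can fix $c\in(0,1]$ so that $G*m'\le\frac12$. Then $m'\le m$ and $T_1(m')\le\frac12$. The isoperimetric inequality gives $m'(\omega_k)\gtrsim q$. By Lemma 6 and $\beta^2\le\alpha$,
$$\int|U|^2dm'\le2\int|zU|^2dm'+2\int(1-z)^2|U|^2dm\le\|zU\|_1^2+2\int|U|^2d\nu\lesssim\alpha\|U\|_2^2.$$
So (6.3) gives $\alpha\gtrsim q\Gamma_2$.

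Let $z'$ be the potential associated with $m'$. Since $z'\le G*m'\le\frac12$,
$$z\ge z'=G*\big((1-z')m'\big)\ge\tfrac12G*m'\gtrsim q\Gamma_1\quad\text{on }\theta.$$
Therefore $\beta^2\ge\alpha\inf_\theta z\gtrsim q^2\Gamma_1\Gamma_2$. The last assertion follows from Theorem 1(b) and (3.3). ∎

Under (S), the disjointness of the balls $B_k$ gives $|\theta\cap Q|\le2^{-d}(t+6r)^d$ for every cube $Q$ of side $t$. Hence $\rho\lesssim r$, and the condition $\rho\le\rho_0$ holds for small $r$.

### Proof of Corollary 4

**The hypotheses.** Assumption A of [B1] gives the rescaled cavities two-sided normal collars of uniform width, with uniformly bi-Lipschitz coordinates. Thus (S) holds with $r\asymp\varepsilon\eta$, after changing $\varepsilon$ by a constant factor. Reflection in the collar, followed by a cutoff, gives uniformly bounded $H^1$ extensions into the rescaled cavities.

On a perforated ball of radius comparable to $r$ around each cavity, one has the Poincaré inequality $\|v-\langle v\rangle\|_{L^2}\lesssim r\|\nabla v\|_{L^2}$, where $\langle v\rangle$ is the mean ([BK, Lemma 3.5]; see also [B2, Lemma 3.1]). Extending $v-\langle v\rangle$ and adding the mean back gives (H1) uniformly.

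Since $|\ln\varepsilon|\lesssim\varepsilon^{-d}$, we have
$$r^d\Gamma_1\asymp\eta^d+\varepsilon^2\eta^2\varkappa,\qquad r^d\Gamma_2\asymp\eta^d+\varepsilon^4\eta^4\kappa^2.\tag{6.4}$$
So (1.2) says exactly that $\mu r^{d-1}\Gamma_1\to0$. In that case $T_1(m)\to0$ by (3.1) and (6.1). Hence every $\mu$-Lipschitz $a$ with $a(x,0)=0$ satisfies (H2) for small $\varepsilon$.

**(i)** Under (1.2) we have $q=\mu r^{d-1}$ for small $\varepsilon$. By (6.4) and $\varepsilon\eta\kappa\lesssim1$,
$$q\Gamma_2\asymp(\varepsilon^{-1}\eta^{d-1}+\varepsilon^3\eta^3\kappa^2)\mu,\qquad q(\Gamma_1\Gamma_2)^{1/2}\asymp\mathcal B.$$
Thus (2.4) is the stated estimate, and (2.3) is (1.3).

For sharpness, take $a=\mu\xi$ and any dense perforation inside a fixed ball compactly contained in $\Omega$, and apply Theorem 3. Theorem 1(c) gives sharpness also for data vanishing on $\theta$.

**(ii)** We always have $q\le1/\Gamma_1$. By (6.4),
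$$\Gamma_2/\Gamma_1\lesssim Y+\varepsilon^2\eta^2\kappa^2,$$
and the two sides are comparable when $Y\le1$. Moreover,
$$r^d\Gamma_1\lesssim(r^d\Gamma_2)^{1/2}\asymp\eta^{d/2}+\varepsilon^2\eta^2\kappa\lesssim Y+\varepsilon^2\eta^2\kappa^2.$$
The last step uses $\eta^{d/2}\le Y$ for $d\le3$, and $\eta^{d/2}=\varepsilon\eta Y^{1/2}$ for $d\ge4$. Theorem 3 gives the upper bound. It also gives sharpness, on taking a dense perforation and $a=\mu\xi$ with $\mu r^{d-1}\Gamma_1\ge1$.

Finally, on the Dirichlet cavities put $a(x,\xi)=t\xi$, and let $u_t$ be the solution of (1.1). As $t\to\infty$, the energy estimate bounds $u_t$ in $V$ and forces its traces on those cavities to zero. Traces are locally compact, so we can pass to the limit against compactly supported test functions. A weak limit of $u_t$ therefore solves the mixed problem, whose solution is unique by (H2). The upper bound is uniform in $t$, and it passes to the limit by weak lower semicontinuity. ∎

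## References

[AP] C. Anné, O. Post, *Wildly perturbed manifolds: norm resolvent and spectral convergence*, J. Spectr. Theory 11 (2021), 229–279.

[B1] D. I. Borisov, *Operator estimates for non-periodically perforated domains: disappearance of cavities*, Appl. Anal. 103 (2024), 859–873; arXiv:2210.12749.

[B2] D. I. Borisov, *Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: strange term*, Math. Methods Appl. Sci. 47 (2024), no. 6; arXiv:2205.09490.

[B3] D. I. Borisov, *Homogenization for operators with arbitrary perturbations in coefficients*, arXiv:2206.09331.

[BK] D. I. Borisov, J. Kříž, *Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: vanishing limit*, Anal. Math. Phys. 13 (2023), article 5; arXiv:2204.04829.

[BD] J. Brasche, M. Demuth, *Dynkin's formula and large coupling convergence*, J. Funct. Anal. 219 (2005).

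[DG] G. Dal Maso, A. Garroni, *New results on the asymptotic behaviour of Dirichlet problems in perforated domains*, Math. Models Methods Appl. Sci. 4 (1994).

[KP] A. Khrabustovskyi, M. Plum, *Operator estimates for homogenization of the Robin Laplacian in a perforated domain*, J. Differential Equations 338 (2022), 474–517.

[KT] A. Khrabustovskyi, J. Taskinen, *Homogenization and operator estimates for Steklov problems in perforated domains*, arXiv:2603.25094.

[MV] V. G. Maz'ya, I. E. Verbitsky, *Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers*, Ark. Mat. 33 (1995).

Statements and numbering from [B1], [B2] and [BK] refer to the arXiv versions.
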